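\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in,nohead]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Def}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\Gcut}{\Gamma_{\mathrm{cut}}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vc}{vc}

\title{Optimal local algorithms for constraint satisfaction,\\ with and without a global seed}
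\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how well local algorithms can approximate any finite-valued constraint satisfaction problem (CSP), for any amount of shared randomness.
An optimal algorithm solves the basic linear program approximately, and then rounds the variables independently by a fixed rule that may depend on the global seed.
It has constant radius, and improving its guarantee by any constant requires radius $\Omega(\log n)$, even for bounded degrees.
Without a global seed, this gives the approximation threshold of every Max-CSP in the randomized LOCAL model, which in general differs from the integrality gap.
The hard instances are obtained from Brouwer's fixed point theorem.
As applications, we show that with a global seed of $K$ equally likely values, the optimal error for the minimum cut is exactly $1/(4K)$ times the total capacity, and the optimal ratio for vertex cover in 2-colored bounded-degree graphs is exactly $1+1/K$.
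We also show that for every finite-valued CSP, the number of shared random bits needed for error $\eps$ is $0$, $\Theta(\log(1/\eps))$ or infinite, and we characterize the three cases.
\end{abstract}

\section{Introduction}

In a local algorithm, every vertex of a graph chooses its own label after inspecting a neighborhood of bounded radius.
Randomness can be supplied in two ways.
Each vertex may have a private seed, independent of all the others, and there may be a global seed that every vertex can read.
Private seeds separate vertices that look alike: if every vertex tosses a coin to choose its side, then half of the edges are cut on average.
A global seed makes distant vertices act together: if every vertex holds a number in $[0,1]$, then all these numbers can be rounded at the same random threshold.

With private seeds only, and with a radius that may depend on the number $n$ of vertices, this is the randomized LOCAL model of distributed computing \cite{Linial, NaSt, Suomela}.
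A basic question about the model is how good an approximation it can give to an optimization problem.

Cs\'oka and Pongr\'acz \cite{CsPo} studied flows and cuts in bounded-degree networks with many sources and targets.
They found deterministic local algorithms for an almost maximum flow and an almost minimum fractional cut, and rounded the latter to an almost minimum cut with the help of a global seed.
Cs\'oka \cite{Csoka} showed that the global seed cannot be dropped.
G\"o\"os and Suomela \cite{GoSu} met a similar obstacle in K\H{o}nig's theorem: for some $\delta>0$, a $(1+\delta)$-approximation of the minimum vertex cover in 2-colored graphs of maximum degree 3 requires radius $\Omega(\log n)$.
Each of these results gives some positive barrier for one problem.
For recent work on the use of shared randomness in local algorithms, see \cite{Balliu, ChCh}.

A general theory is available when the vertices can be coordinated.
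Following Raghavendra's theorem on polynomial-time algorithms \cite{Rag}, Yoshida \cite{Yoshida} proved that for every Max-CSP, the best ratio attainable in constant time on bounded-degree instances is the integrality gap of the basic linear program.
His algorithm selects a rounding rule by sampling from the entire instance, and all variables must then use the same rule.
Preprocessing of this kind can be traded for a global seed \cite{Csoka}.
To our knowledge, there has been no corresponding theorem for the LOCAL model itself, or for a global seed of limited size.
(For optimization problems on directed cycles, a classification is given in \cite{Boudier}.)
The minimum cut shows that the answer cannot be the integrality gap, since its linear program is exact.

The main result of this paper is such a theorem, for every distribution of the global seed.
Consider the algorithms that solve the linear program and then round each variable independently, by a rule that depends only on the fractional value of the variable and on the global seed.
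Rules of this kind, without a global seed, go back to Goemans and Williamson \cite{GoWi} and Trevisan \cite{Trevisan}.
We show that these algorithms are optimal in the worst case: every algorithm of radius $o(\log n)$ can be matched, up to an arbitrarily small error, by one of them \emph{that uses the same global seed}.
It follows that every Max-CSP has a threshold ratio below which a constant number of rounds suffices, and above which $\Theta(\log n)$ rounds are needed.
We compute the exact barriers for the minimum cut and for bipartite vertex cover.
We also show that the behavior found in \cite{CsPo, Csoka} is the general one.
A finite-valued CSP has arbitrarily good local approximations if and only if its linear program is exact, and apart from a trivial case, these approximations always need a global seed.

The lower bound cannot be proved by exhibiting one hard distribution of instances, because against a known distribution the global seed can be fixed to its best value.
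The hard instance has to depend on the algorithm.
We use a family of random instances indexed by the points of a simplex.
On each of them the algorithm behaves like a rounding rule, and this rule depends continuously on the point.
Brouwer's theorem then gives an instance that consists almost entirely of constraints on which its own rule does worst.

Some of the ingredients are known.
Our planted and unplanted random instances are similar to those of Yoshida \cite{Yoshida}, and the discretization of fractional values follows \cite{RaSt, Yoshida}.
The argument of G\"o\"os and Suomela \cite{GoSu}, who change the input gradually until the algorithm outputs a balanced cut of an expander, is a one-dimensional precursor of our fixed point argument.
Topological theorems also give the lower bounds on list replicability in learning theory; see \cite{Chase}.

In the final section we consider unimodular random instances, and list the questions that our results leave open.

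\section{Model and results}

For a finite set $Z$, let $\Delta(Z)$ be the set of probability distributions on $Z$.
Total variation distance is denoted by $\tv$.
All maps in the paper are Borel measurable.

A \textbf{template} $\Gamma$ consists of finite sets $A$ and $B$, and a finite set of pairs $(\varphi,\psi)$ of payoff functions $\varphi\colon A^j\to[0,1]$ and $\psi\colon B^j\to[0,1]$.
The arity $j\ge1$ may vary from pair to pair, and its maximum is denoted by $k$.
An \textbf{instance} $I$ has a set $V$ of $n$ variables and a nonempty finite list of constraints.
A constraint $e$ consists of a pair $(\varphi_e,\psi_e)$ from $\Gamma$, a tuple of distinct variables of the appropriate length, called its scope, and a weight $w_e>0$.
For a labeling $y\in B^V$, we put
\begin{equation*}
W(I)=\sum_e w_e,\qquad \opt(I)=\max_{x\in A^V}\sum_e w_e\varphi_e(x),\qquad \val(I,y)=\sum_e w_e\psi_e(y),
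\end{equation*}
where each function is evaluated on the labels of its scope.
The template is \textbf{plain} if $A=B$ and $\varphi=\psi$ in every pair; this is an ordinary finite-valued CSP.
Using two functions lets us treat additive and multiplicative guarantees together.
For example, the pairs $(\alpha\psi,\psi)$ describe approximation with ratio $\alpha$.

The degree of a variable is the number of constraints containing it.
Two variables are adjacent if they lie in a common scope.

Every variable has an independent private seed, uniform in $[0,1]$, which also serves as its name.
Independently of these, there is a global seed $\omega\in[0,1]$ with a fixed distribution $\pi$.
As a subscript, $K$ stands for the uniform distribution on $K$ points, and $\infty$ for the Lebesgue measure.
Thus $K=1$ means that there is no global seed.

Probing a variable reveals the constraints containing it and the seeds of their variables.
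A \textbf{$q$-probe algorithm} is a rule that computes the label $y(v)\in B$ of a variable $v$ as follows.
It starts from $\omega$ and the seed of $v$, and it adaptively makes at most $q$ probes, each to a variable that it has already seen.
An algorithm has \textbf{radius} $r$ if, instead, it probes the variables within distance $r$ of $v$.
A \textbf{local algorithm} is one of constant radius.
If the degrees are at most $d$, then an algorithm of radius $r$ makes at most $(dk)^r$ probes.
The \textbf{error} of an algorithm on $I$ is
\begin{equation*}
\big(\opt(I)-\E\val(I,y)\big)\big/W(I).
\end{equation*}
In our lower bounds the algorithm may depend on $n$.
They also apply to algorithms that use unique identifiers from $\{1,\dots,n^3\}$, since identifiers drawn from the private seeds are distinct with probability at least $1-1/n$.

\subsection{Rounding schemes and the main theorem}

We extend $\psi\colon B^j\to[0,1]$ multilinearly to $\Delta(B)^j$.
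That is, $\psi(s_1,\dots,s_j)$ is the expected payoff when the arguments are drawn independently from $s_1,\dots,s_j$.

\begin{Def}
A \textbf{pattern} is a triple $\tau=(\varphi,\psi,\mu)$, where $(\varphi,\psi)\in\Gamma$ has arity $j$ and $\mu\in\Delta(A^j)$.
The marginals of $\mu$ are denoted by $\mu_1,\dots,\mu_j$.
A \textbf{rounding scheme} $g$ is a family of maps $g_\omega\colon\Delta(A)\to\Delta(B)$, indexed by the global seed.
Its \textbf{loss} on $\tau$ is
\begin{equation}\label{loss}
\ell(\tau,g)=\E_\mu\varphi-\E_{\omega\sim\pi}\,\psi\big(g_\omega(\mu_1),\dots,g_\omega(\mu_j)\big).
\end{equation}
For a set $\T$ of patterns, let $\gamma_\pi(\T)=\inf_g\sup_{\tau\in\T}\ell(\tau,g)$.
When $\T$ is the set of all patterns, we write $\gamma_\pi(\Gamma)$ or just $\gamma_\pi$.
\end{Def}

\begin{Theorem}\label{main}
Let $\Gamma$ be a template, let $\pi$ be any distribution of the global seed, and let $\eps>0$.
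\begin{enumerate}[(i)]
\item There is an algorithm of radius $O(k^2|A|/\eps^2)$ whose error is at most $\gamma_\pi(\Gamma)+\eps$ on every instance, regardless of the degrees and weights.
\item For every $d\in\N$ there is a $c>0$ such that the following holds for all large $n$.
Every algorithm with at most $c\sqrt n$ probes has error at least
\begin{equation*}
\gamma_\pi(\Gamma)-3k\sqrt{\frac{\ln|B|}{d}}-\eps
\end{equation*}
on some instance with $n$ variables, unit weights and degrees at most $d$.
\end{enumerate}
\end{Theorem}

In terms of approximation ratios, the theorem reads as follows.
Let $\Gamma$ be a plain template none of whose functions is identically zero, for example a finite set of predicates.
Let $\alpha_\pi$ be the supremum of those $\alpha$ for which some rounding scheme satisfies
\begin{equation}\label{ratio}
\E_{\omega\sim\pi}\,\psi\big(g_\omega(\mu_1),\dots,g_\omega(\mu_j)\big)\ge\alpha\,\E_\mu\psi\qquad\text{for all }\psi\text{ and }\mu.
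\end{equation}

\begin{Corollary}\label{dichotomy}
The smallest radius with which one can guarantee $\E\val(I,y)\ge\alpha\opt(I)$ on all instances with $n$ variables is $O(1)$ if $\alpha<\alpha_\pi$, and it is $\Theta(\log n)$ if $\alpha_\pi<\alpha<1$.
The lower bound holds already for unit weights and a constant degree bound depending on $\alpha$.
\end{Corollary}

In particular, $\alpha_1$ is the threshold in the randomized LOCAL model.

At the other extreme, a large seed recovers the integrality gap, in agreement with \cite{Yoshida, Csoka}.
A solution of the \textbf{basic linear program} assigns a distribution $p_v\in\Delta(A)$ to each variable, and to each constraint $e$ a distribution $\mu_e$ on the labelings of its scope whose marginals are the corresponding $p_v$.
Let $\lp(I)$ be the maximum of $\sum_e w_e\E_{\mu_e}\varphi_e$.

\begin{Proposition}\label{gap}
For every template,
\begin{equation}\label{gapeq}
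\gamma_\infty=\sup_I\frac{\lp(I)-\max_y\val(I,y)}{W(I)}.
\end{equation}
Moreover, $\gamma_\pi\ge\gamma_\infty$ for all $\pi$, and $\gamma_K\le\gamma_\infty+O\big(\sqrt{(\log K)/K}\big)$ for $K\ge2$.
If the payoffs are rational, then $\gamma_K$ and $\gamma_\infty$ can be computed to any precision.
\end{Proposition}

\subsection{Applications to cuts and covers}

A network $G$ is a directed graph with nonnegative edge capacities and disjoint vertex sets $S$ and $T$ of sources and targets.
Its total capacity is $\capp(G)$.
A cut is a function $X\colon V(G)\to\{0,1\}$ that is $0$ on $S$ and $1$ on $T$.
Its value $\|X\|$ is the total capacity of the edges $(u,v)$ with $X(u)=0$ and $X(v)=1$.
Let $X^*$ be a minimum cut.
Algorithms on graphs are defined as above, with the vertices in place of the variables.

\begin{Theorem}\label{cut}
Let $\beta$ be the largest mass of an atom of $\pi$, with $\beta=0$ if there are no atoms, and let $\eps>0$.
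There is a local algorithm that finds a cut $X$ with
\begin{equation*}
\E\|X\|\le\|X^*\|+\big(\beta/4+\eps\big)\capp(G)
\end{equation*}
in every network.
The same guarantee with $\beta/4-\eps$ requires radius $\Omega(\log n)$, even if the degrees and the integer capacities are bounded by a constant depending on $\eps$.
\end{Theorem}

Hence the barrier of \cite{Csoka} for private seeds is a quarter of the total capacity when the degree bound is large, and each shared random bit halves it.

A 2-colored graph is a bipartite graph in which every vertex knows its side.
Let $\vc(G)$ be the size of a minimum vertex cover.

\begin{Theorem}\label{cover}
Let the global seed be uniform on $K$ values, and let $\eps>0$.
For every degree bound, there is a local algorithm that finds a vertex cover of expected size at most $(1+1/K+\eps)\vc(G)$ in 2-colored graphs.
For a sufficiently large constant degree bound, the ratio $1+1/K-\eps$ requires radius $\Omega(\log n)$.
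\end{Theorem}

For $K=1$, this improves the ratio $1+\delta$ in \cite{GoSu} to the optimal $2-\eps$, at the cost of a larger degree bound.

\subsection{The number of shared bits}

Let $\Gamma$ be plain, and assume that it is closed under identifying arguments of its functions.
This is the usual convention that a variable may occur several times in a scope.
Let $b(\eps)$ be the least number of bits in a uniform global seed with which some local algorithm has error at most $\eps$ on all instances, or $\infty$ if there is no such number.
We say that the linear program is exact if $\lp(I)=\opt(I)$ for all $I$.
A \textbf{core} is a minimal set $D\subseteq A$ such that every instance has an optimal labeling with values in $D$.

\begin{Theorem}\label{trichotomy}
Let $D$ be a core of $\Gamma$. Exactly one of the following holds.
\begin{enumerate}[(a)]
\item The restriction of each function of $\Gamma$ to $D$ is a sum of functions of one argument.
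Then an algorithm of radius $1$ finds an optimal labeling without any seed, so $b(\eps)=0$.
\item Some restriction is not of this form, and the linear program is exact.
Then $\gamma_K=\Omega(1/K)$ and $\gamma_K=O\big(\sqrt{(\log K)/K}\big)$, so $b(\eps)=\Theta(\log(1/\eps))$ as $\eps\to0$.
\item The linear program is not exact.
Then $\gamma_\pi\ge\gamma_\infty>0$ for every $\pi$, so $b(\eps)=\infty$ for small $\eps$.
\end{enumerate}
\end{Theorem}

Thapper and \v{Z}ivn\'y \cite{ThZi} proved that for rational payoffs, either the linear program is exact or the problem is NP-hard.
So if $\mathrm{P}\ne\mathrm{NP}$, then the problems with arbitrarily good local approximations are precisely those solvable in polynomial time, and only the trivial ones among them can do without a global seed.

\section{Proofs}

\subsection{Proof of Proposition~\ref{gap}}

We say that a distribution has denominator $N$ if all its probabilities are multiples of $1/N$.
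Let $\Delta_N(A)$ be the set of such distributions on $A$, and let $\T_N$ be the finite set of patterns whose $\mu$ has denominator $N$.

\begin{Lemma}\label{adjust}
For $\mu\in\Delta(A^j)$ and $p_1,\dots,p_j\in\Delta(A)$, there is a $\mu'\in\Delta(A^j)$ with marginals $p_1,\dots,p_j$ such that $\tv(\mu,\mu')\le\sum_i\tv(\mu_i,p_i)$.
If $\mu$ and all the $p_i$ have denominator $N$, then $\mu'$ can be chosen with denominator $N$.
\end{Lemma}

\begin{proof}
Draw a tuple from $\mu$, and modify its $i$th coordinate according to an optimal coupling of $\mu_i$ and $p_i$, for each $i$.
For the second statement, represent $\mu$ as a uniform random row of an $N\times j$ table, and change $N\tv(\mu_i,p_i)$ entries of the $i$th column.
\end{proof}

\begin{Lemma}\label{grid}
We have $\gamma_\pi(\T_N)\le\gamma_\pi(\Gamma)\le\gamma_\pi(\T_N)+3k|A|^k/N$.
\end{Lemma}

\begin{proof}
The first inequality is clear.
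For each $p\in\Delta(A)$, choose $[p]\in\Delta_N(A)$ with $\tv(p,[p])\le|A|/N$.
Given a scheme $g$, let $g'_\omega(p)=g_\omega([p])$.
Consider any pattern $\tau=(\varphi,\psi,\mu)$.
There is a distribution with denominator $N$ within $|A|^k/N$ of $\mu$.
Applying Lemma~\ref{adjust} to it, we get a $\mu'$ with denominator $N$ and marginals $[\mu_i]$ such that
\begin{equation*}
\tv(\mu,\mu')\le\big(|A|^k+k(|A|^k+|A|)\big)/N\le3k|A|^k/N.
\end{equation*}
Then $\tau'=(\varphi,\psi,\mu')$ is in $\T_N$, and $\ell(\tau,g')\le\ell(\tau',g)+\tv(\mu,\mu')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap}]
Let $\xi$ be the right side of \eqref{gapeq}.
Take an optimal solution of the linear program of $I$, and given $\omega$, draw the labels $y(v)$ independently from $g_\omega(p_v)$.
Then $\E\val(I,y)\ge\lp(I)-W(I)\sup_\tau\ell(\tau,g)$.
Hence $\gamma_\pi\ge\xi$ for every $\pi$.

Conversely, let $\lambda\in\Delta(\T_N)$ and $L\ge k$.
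We build an instance on the variable set $\Delta_N(A)\times\{1,\dots,L\}$.
For each $\tau=(\varphi,\psi,\mu)\in\T_N$, we divide the weight $\lambda_\tau$ equally among the constraints $(\varphi,\psi)$ with scopes $\big((\mu_1,l_1),\dots,(\mu_j,l_j)\big)$, where $l_1,\dots,l_j$ are distinct.
The linear program has value at least $\sum_\tau\lambda_\tau\E_\mu\varphi$.
Take a labeling $y$ of maximum value, and let $h(p)$ be the distribution of its labels on $\{p\}\times\{1,\dots,L\}$.
We regard $h$ as a scheme that ignores $\omega$.
Choosing the $l_i$ independently instead of distinctly changes the value by at most $k^2/L$, so $\sum_\tau\lambda_\tau\ell(\tau,h)\le\xi+k^2/L$.

By compactness, for each $\lambda$ there is an $h\colon\Delta_N(A)\to\Delta(B)$ with $\sum_\tau\lambda_\tau\ell(\tau,h)\le\xi$.
By the minimax theorem, there is a random $h$ with $\E\,\ell(\tau,h)\le\xi$ for all $\tau\in\T_N$.
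Thus $\gamma_\infty(\T_N)\le\xi$ for all $N$, and \eqref{gapeq} follows from Lemma~\ref{grid}.

Now take $K$ independent samples of $h$.
As $|\T_N|=N^{O(1)}$, Hoeffding's inequality and the union bound give $\gamma_K(\T_N)\le\xi+O\big(\sqrt{(\log N)/K}\big)$.
We put $N=K$ and use Lemma~\ref{grid} again.
Finally, $\gamma_K(\T_N)$ is the minimum over a product of simplices of a maximum of finitely many explicit polynomials, so it can be computed to any precision.
The error bounds above are explicit, so the same holds for $\gamma_K$ and $\gamma_\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(i)}

For bounded degrees, the basic linear program was solved locally in \cite{Yoshida}, using \cite{KMW}.
We use the standard projected supergradient method instead, which needs no degree bound.
For $p_1,\dots,p_j\in\R^A$, let
\begin{equation}\label{hat}
\hat\varphi(p_1,\dots,p_j)=\max_{\mu\in\Delta(A^j)}\Big(\E_\mu\varphi-\sum_i\|\mu_i-p_i\|_1\Big).
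\end{equation}
The expression in parentheses is jointly concave in $\mu$ and $p$, so $\hat\varphi$ is concave.
It is also 1-Lipschitz in the $\ell_1$ norm.
Hence at each point it has a supergradient with all entries in $[-1,1]$; we always take the one of minimum Euclidean norm.
For $p\in\Delta(A)^V$, let $F(p)=\sum_e w_e\hat\varphi_e(p)$.

\begin{Lemma}\label{descent}
There is a deterministic algorithm of radius $r$ that computes a $\bar p\in\Delta(A)^V$ with $F(\bar p)\ge\opt(I)-kW(I)\sqrt{2|A|/r}$.
\end{Lemma}

\begin{proof}
We ignore isolated variables.
Let $W=W(I)$, and let $\bar w_v$ be the total weight of the constraints containing $v$, so that $\sum_v\bar w_v\le kW$.
We use the inner product $\langle p,p'\rangle=\sum_v\bar w_v\,p_v\cdot p'_v$.
Let $s_v(p)\in[-1,1]^A$ be the average, with weights $w_e/\bar w_v$, of the $v$-components of the supergradients of $\hat\varphi_e$ over the constraints $e$ containing $v$.
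Then
\begin{equation}\label{supergradient}
F(p')\le F(p)+\langle s(p),p'-p\rangle,\qquad\|s(p)\|^2\le|A|kW,\qquad\|p'-p\|^2\le2kW
\end{equation}
for all $p,p'\in\Delta(A)^V$.

Let every $p^0_v$ be uniform, and let $p^{t+1}_v$ be the point of $\Delta(A)$ nearest to $p^t_v+\eta s_v(p^t)$, where $\eta=\sqrt{2/(|A|r)}$.
Then $p_v^t$ can be computed with radius $t$.
Let $p^*$ consist of the point masses of an optimal labeling, so that $F(p^*)\ge\opt(I)$.
Projection to $\Delta(A)$ does not increase the distance from $p_v^*$, and therefore
\begin{equation*}
\|p^{t+1}-p^*\|^2\le\|p^t-p^*\|^2-2\eta\big(F(p^*)-F(p^t)\big)+\eta^2|A|kW.
\end{equation*}
Let $\bar p$ be the average of $p^0,\dots,p^{r-1}$.
Summing over $t$ and using concavity, we get
\begin{equation*}
F(p^*)-F(\bar p)\le\frac{kW}{\eta r}+\frac{\eta|A|kW}{2}=kW\sqrt{2|A|/r}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
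Take a scheme $g$ whose losses are all at most $\gamma_\pi+\eps/2$.
Compute $\bar p$ with $r=\lceil8k^2|A|/\eps^2\rceil$, and let each variable $v$ use its private seed to draw $y(v)$ from $g_\omega(\bar p_v)$.

For a constraint $e$, let $\mu$ attain the maximum in \eqref{hat} for $\hat\varphi_e(\bar p)$.
Lemma~\ref{adjust} gives a $\mu'$ whose marginals are the $\bar p_v$, with $\E_{\mu'}\varphi_e\ge\hat\varphi_e(\bar p)$.
The bound on the loss of $(\varphi_e,\psi_e,\mu')$ yields $\E\psi_e(y)\ge\hat\varphi_e(\bar p)-\gamma_\pi-\eps/2$.
Summing with the weights $w_e$ and using Lemma~\ref{descent} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(ii)}

Put $\delta_d=3k\sqrt{(\ln|B|)/d}$.
By Lemma~\ref{grid}, it is enough to prove the following statement for $\T=\T_N$ with a large $N$.
We will also use it for another set of patterns.

\begin{Proposition}\label{lower}
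Let $\T$ be a nonempty finite set of patterns, $d\in\N$ and $\eps>0$.
There is a $c>0$ such that for all large $n$ and for every algorithm with at most $c\sqrt n$ probes, there are an instance $I$ with $n$ variables, unit weights and degrees at most $d$, and a labeling $x\in A^V$, for which
\begin{equation*}
\sum_e\varphi_e(x)-\E\val(I,y)>\big(\gamma_\pi(\T)-\delta_d-\eps\big)W(I).
\end{equation*}
Moreover, for each constraint $e$ there is a pattern $(\varphi_e,\psi_e,\mu)\in\T$ such that the restriction of $x$ to the scope of $e$ lies in $\supp\mu$.
\end{Proposition}

Fix $\T$, $d$, and a $q$-probe algorithm with $q\ge1$.
If the algorithm is designed for a given $n$ only, we extend its rule arbitrarily to all possible answers to its probes, so that it can be run on any instance, finite or infinite.
We write $\tau=(\varphi^\tau,\psi^\tau,\mu^\tau)$.
The finitely many marginals $\mu^\tau_i$ with $\tau\in\T$ are called \textbf{classes}.

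Let $\lambda\in\Delta(\T)$ have positive entries.
For a class $p$, let $Q_p^\lambda$ be the distribution on the pairs $(\tau,i)$ with $\mu_i^\tau=p$ in which the probability of $(\tau,i)$ is proportional to $\lambda_\tau$.

We define a random tree-shaped instance $T_\tau^\lambda$.
It starts with a root constraint of pattern $\tau$ on new variables.
Whenever a new variable is created in position $i$ of a constraint of pattern $\sigma$, it gets the class $p=\mu_i^\sigma$ and $d-1$ further constraints.
For each of these we independently draw $(\sigma',i')$ from $Q_p^\lambda$, put the variable in position $i'$ of a constraint of pattern $\sigma'$, and fill the other positions with new variables.

Let $\nu_\tau^{\lambda,\omega}$ be the joint distribution of the labels that the algorithm gives to the root scope of $T_\tau^\lambda$, when the global seed is $\omega$.
Averaging its marginals over a class, we obtain a rounding scheme:
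\begin{equation}\label{extract}
g_\omega^\lambda(p)=\sum_{(\tau,i)}Q_p^\lambda(\tau,i)\,\big(\nu_\tau^{\lambda,\omega}\big)_i.
\end{equation}
Its values at distributions that are not classes play no role.

\begin{Lemma}\label{continuous}
For each $\tau\in\T$, the loss $\ell(\tau,g^\lambda)$ is continuous in $\lambda$.
\end{Lemma}

\begin{proof}
We may generate the tree as it is probed.
To label the root scope, at most $kq$ probes are made, and each needs fewer than $d$ new draws.
Hence, for all $\sigma$ and $\omega$,
\begin{equation*}
\tv\big(\nu_\sigma^{\lambda,\omega},\nu_\sigma^{\lambda',\omega}\big)\le kqd\,\max_p\tv\big(Q_p^\lambda,Q_p^{\lambda'}\big).
\end{equation*}
As $Q_p^\lambda$ is continuous in $\lambda$, so is \eqref{extract}, uniformly in $\omega$. Now use \eqref{loss}.
\end{proof}

We use two finite random instances that locally look like these trees.
Let $M$ be a large integer.
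A position in a constraint is called a \textbf{slot}.

In the \textbf{null model}, we take $d\lceil M\lambda_\tau\rceil$ constraints of each pattern $\tau$, and the $i$th slot of such a constraint has class $\mu_i^\tau$.
In the \textbf{planted model}, for each $\tau$ and each tuple $z\in\supp\mu^\tau$, we take $d\lceil M\lambda_\tau\mu^\tau(z)\rceil$ constraints of pattern $\tau$, and their $i$th slots have the refined class $(\mu_i^\tau,z_i)$.

In both models, the number of slots of each class is divisible by $d$.
For each class, we create variables with $d$ stubs each, so that there are as many stubs as slots, and we match the stubs to the slots by a uniform random bijection.
These bijections are independent.
Finally, we delete the constraints in which some variable occurs twice, and run the algorithm on the remaining instance.
Every slot, also in a deleted constraint, inherits the label of its variable.

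In the rest of this subsection, implicit constants depend only on $\Gamma$, $\T$, $d$ and a positive lower bound on the entries of $\lambda$.
Each class has $\Omega(M)$ slots, so the expected number of deleted constraints is $O(1)$.

\begin{Lemma}\label{coupling}
Consider either model, any value $\omega$ of the global seed, and two distinct constraints of patterns $\tau$ and $\tau'$, chosen before the bijections are drawn.
The joint distribution of the labels of their slots is within $O(q^2/M)$ of $\nu_\tau^{\lambda,\omega}\otimes\nu_{\tau'}^{\lambda,\omega}$ in total variation.
\end{Lemma}

\begin{proof}
We may assume that $M$ is large and $q\le\sqrt M$.
We expose the bijections only as far as needed.
First we expose the variables of the two given constraints, and we run the algorithm from each of them.
When a variable is probed for the first time, we expose the slots matched to its other stubs, and then the other variables of the constraints so found.
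This takes $O(q)$ steps, each of which finds the partner of one stub or slot.
A step is a collision if the partner belongs to a constraint or variable met before.

The partner is uniform among the unmatched slots or stubs of its class.
There are $\Omega(M)$ of these, and only $O(q)$ slots and stubs belong to objects met before.
So, given the past, a step is a collision with probability $O(q/M)$.
Moreover, if the step starts from a stub of class $p$ or $(p,a)$, then the pattern and position of the slot found have distribution $Q_p^\lambda$, up to $O(q/M)$.
In the null model this is immediate.
In the planted model, if $\mu_i^\sigma=p$, then the number of slots of class $(p,a)$ with pattern $\sigma$ and position $i$ is
\begin{equation*}
\sum_{z\colon z_i=a}dM\lambda_\sigma\mu^\sigma(z)+O(1)=dM\lambda_\sigma\,p(a)+O(1),
\end{equation*}
so the proportions are again given by $Q_p^\lambda$, whatever $a$ is.

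Thus the process can be coupled with the generation of independent trees $T_\tau^\lambda$ and $T_{\tau'}^\lambda$ so that, with probability $1-O(q^2/M)$, there is no collision and the exposed parts agree.
In that case none of the exposed constraints is deleted.
Giving the same private seeds to corresponding variables, we get the same labels.
\end{proof}

The next lemma says that on these trees, the algorithm is hardly better than the rounding scheme extracted from it.

\begin{Lemma}\label{independent}
For all $\lambda$ and $\omega$,
\begin{equation}\label{indeq}
\sum_\tau\lambda_\tau\,\E_{\nu_\tau^{\lambda,\omega}}\psi^\tau\le\sum_\tau\lambda_\tau\,\psi^\tau\big(g_\omega^\lambda(\mu_1^\tau),\dots,g_\omega^\lambda(\mu_j^\tau)\big)+\delta_d.
\end{equation}
\end{Lemma}

\begin{proof}
We use the null model, and let $M\to\infty$ with $q$, $\lambda$ and $\omega$ fixed.
In this proof, sums over constraints include the deleted ones.
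Let there be $m$ constraints and $s\le km$ slots, and hence $s/d$ variables.
For a labeling $y$, let $h_y(p)\in\Delta(B)$ be the distribution of the labels over the variables of class $p$.
Writing $\tau(e)$ for the pattern of $e$, put
\begin{equation*}
\Psi(y)=\sum_e\psi_e(y),\qquad\bar\Psi(y)=\sum_e\psi_e\big(h_y(\mu_1^{\tau(e)}),\dots,h_y(\mu_j^{\tau(e)})\big).
\end{equation*}

First fix $y$ before drawing the bijections.
The slots of a constraint choose stubs without replacement, which is within $O(1/M)$ of choosing them independently.
Hence $\E\Psi(y)=\bar\Psi(y)+O(1)$, uniformly in $y$.
Exchanging the stubs of two slots changes $\Psi(y)$ by at most $2$.
So exposing the slots one at a time gives a martingale with $s$ increments bounded by $2$, and by Hoeffding's lemma,
$\E\exp\big(t(\Psi(y)-\E\Psi(y))\big)\le\exp(2t^2s)$.
Summing over the $|B|^{s/d}$ labelings and using Jensen's inequality,
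\begin{equation}\label{mixing}
\E\max_y\big(\Psi(y)-\bar\Psi(y)\big)\le\inf_{t>0}\frac{(s/d)\ln|B|+2t^2s}{t}+O(1)\le\delta_d\,m+O(1).
\end{equation}

Now let $y$ be the output of the algorithm.
By Lemma~\ref{coupling}, $\E\Psi(y)/m$ tends to the left side of \eqref{indeq}.
Since every variable has exactly $d$ stubs, $h_y(p)$ is also the distribution of the labels over the slots of class $p$.
By Lemma~\ref{coupling} and \eqref{extract}, its expectation tends to $g_\omega^\lambda(p)$.
By the same lemma, the labels of slots in different constraints are asymptotically pairwise independent, so the variance of each coordinate of $h_y(p)$ tends to $0$.
Therefore $\E\bar\Psi(y)/m$ tends to the sum on the right side of \eqref{indeq}.
The lemma follows from \eqref{mixing}.
\end{proof}

It remains to choose $\lambda$.
We use the map from Nash's proof of the existence of equilibria \cite{Nash}.

\begin{Lemma}\label{fixed}
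Let $f_\tau\colon\Delta(\T)\to\R$ be continuous for each $\tau\in\T$.
Then there is a $u\in\Delta(\T)$ with $\sum_\tau u_\tau f_\tau(u)=\max_\tau f_\tau(u)$.
\end{Lemma}

\begin{proof}
Let $\bar f(u)=\sum_\tau u_\tau f_\tau(u)$, $z_\tau(u)=\max\big(0,f_\tau(u)-\bar f(u)\big)$ and $Z(u)=\sum_\tau z_\tau(u)$.
By Brouwer's theorem, the map $u\mapsto(u+z(u))/(1+Z(u))$ has a fixed point $u$, and there $z_\tau(u)=u_\tau Z(u)$.
If $Z(u)>0$, then $f_\tau(u)>\bar f(u)$ for every $\tau\in\supp u$, which is impossible.
So $Z(u)=0$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
We may assume $\eps\le1$.
For $u\in\Delta(\T)$, let
\begin{equation*}
\lambda(u)_\tau=(1-\eps/4)u_\tau+\eps/(4|\T|).
\end{equation*}
By Lemma~\ref{continuous}, we can apply Lemma~\ref{fixed} to $f_\tau(u)=\ell(\tau,g^{\lambda(u)})$.
Let $\lambda=\lambda(u)$ for the resulting $u$.
All losses lie in $[-1,1]$, so
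\begin{equation*}
\sum_\tau\lambda_\tau\ell(\tau,g^\lambda)\ge\max_\tau\ell(\tau,g^\lambda)-\eps/2\ge\gamma_\pi(\T)-\eps/2.
\end{equation*}
Together with Lemma~\ref{independent}, averaged over $\omega$, this gives
\begin{equation}\label{treeerror}
\sum_\tau\lambda_\tau\Big(\E_{\mu^\tau}\varphi^\tau-\E_\omega\E_{\nu_\tau^{\lambda,\omega}}\psi^\tau\Big)\ge\gamma_\pi(\T)-\delta_d-\eps/2.
\end{equation}

Let $I$ be the planted model with this $\lambda$ and with $M=\lfloor n/k\rfloor-|\T||A|^k$.
It has at most $n$ variables, and we add isolated ones to make the number exactly $n$.
Let $x$ give the label $a$ to every variable of class $(p,a)$, and any label to the added variables.
On a constraint created for $\tau$ and $z$, the labeling $x$ equals $z\in\supp\mu^\tau$.
Taking expectations over $I$ and all the seeds, and using Lemma~\ref{coupling} for the last equation,
\begin{align*}
\E W(I)&=dM+O(1),\\
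\E\sum_e\varphi_e(x)&=dM\sum_\tau\lambda_\tau\E_{\mu^\tau}\varphi^\tau+O(1),\\
\E\val(I,y)&=dM\sum_\tau\lambda_\tau\E_\omega\E_{\nu_\tau^{\lambda,\omega}}\psi^\tau+O(q^2).
\end{align*}
By \eqref{treeerror},
\begin{equation*}
\E\Big(\sum_e\varphi_e(x)-\val(I,y)-\big(\gamma_\pi(\T)-\delta_d-\eps\big)W(I)\Big)\ge\frac{\eps dM}{2}-O(q^2).
\end{equation*}
The entries of $\lambda$ are at least $\eps/(4|\T|)$, so the implicit constant does not depend on the algorithm or on $n$.
The right side is therefore positive if $q\le c\sqrt n$ for a small enough $c$ and $n$ is large.
Some outcome of $I$ then has the required properties.
\end{proof}

The lower bound $\Omega(\log n)$ on the radius also holds for quantum distributed algorithms without prior entanglement.
Given the seeds, the joint distribution of their outputs on a set of variables after $r$ rounds is determined by the $r$-neighborhood of the set, and it is a product for sets with disjoint neighborhoods.
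If we expose entire $r$-neighborhoods, then these are the only properties of the algorithm used in Lemmas~\ref{continuous} and~\ref{coupling}, and the rest of the proof is unchanged.

\subsection{Proof of Corollary~\ref{dichotomy}}

Let $\Gamma_\alpha$ be the template of the pairs $(\alpha\psi,\psi)$.
Let $\rho>0$ be the smallest expected payoff of a function of $\Gamma$ under independent uniform labels.
Then $\opt(I)\ge\rho W(I)$ for every instance of $\Gamma$.

If $\alpha<\alpha_\pi$, then \eqref{ratio} holds for some $\alpha'\in(\alpha,1]$, so $\gamma_\pi(\Gamma_{\alpha'})\le0$.
Theorem~\ref{main}(i) with $\eps=(\alpha'-\alpha)\rho$ gives a local algorithm of ratio $\alpha$.

Let $\alpha_\pi<\alpha<1$. We claim that $\gamma_\pi(\Gamma_\alpha)>0$.
Otherwise, for each $t\in(0,1)$ there is a scheme $g$ whose losses in $\Gamma_\alpha$ are at most $t^k\rho$.
Let $g'$ be the mixture of $g$ and the uniform distribution, with weights $1-t$ and $t$.
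By multilinearity,
\begin{equation*}
\E_\omega\psi\big(g'_\omega(\mu_1),\dots,g'_\omega(\mu_j)\big)\ge(1-t)^k\big(\alpha\E_\mu\psi-t^k\rho\big)+t^k\rho\ge(1-t)^k\alpha\,\E_\mu\psi.
\end{equation*}
Letting $t\to0$ gives $\alpha_\pi\ge\alpha$, a contradiction.
Now Theorem~\ref{main}(ii), with a large $d$ and a small $\eps$, shows that an algorithm of radius $r$ and ratio $\alpha$ must satisfy $(dk)^r>c\sqrt n$.

The matching upper bound is the standard application of low-diameter decompositions \cite{LiSa, MPX}.
With radius $O(\eps^{-1}\log n)$ and private seeds, any graph can be randomly partitioned into clusters of diameter $O(\eps^{-1}\log n)$ so that each pair of adjacent vertices is separated with probability at most $\eps$.
Let every cluster choose an optimal labeling for the constraints inside it.
Each constraint lies inside a cluster with probability at least $1-k\eps$, so the expected value is at least $(1-k\eps)\opt(I)$. \qed

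\subsection{Proof of Theorems~\ref{cut} and~\ref{cover}}

We identify a distribution on $\{0,1\}$ with the probability of $1$.
It is convenient to speak of costs, where a payoff is $1$ minus the cost.
Let $\Gcut$ be the plain template on $\{0,1\}$ with the three cost functions $(1-x_1)x_2$, $x_1$ and $1-x_1$.

\begin{Lemma}\label{cutvalue}
We have $\gamma_\pi(\Gcut)=\beta/4$, where $\beta$ is as in Theorem~\ref{cut}.
\end{Lemma}

\begin{proof}
Let $J_\omega$ be the interval with endpoints $\pi([0,\omega))$ and $\pi([0,\omega])$.
Given $\omega$, choose $\theta$ uniformly from $J_\omega$.
Then the unconditional distribution of $\theta$ is uniform on $[0,1]$.
Let $g_\omega(p)=\P(\theta<p\mid\omega)$.
Each $g_\omega$ is nondecreasing and $\E g_\omega(p)=p$, so the unary patterns have loss $0$.

A binary pattern with marginals $p,p'$ has cost at least $\max(0,p'-p)$.
With $s=g_\omega(p)$ and $t=g_\omega(p')$, the cost after rounding is
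\begin{equation*}
(1-s)t=\max(0,t-s)+\min(s,t)\big(1-\max(s,t)\big).
\end{equation*}
By monotonicity, the first term has expectation $\max(0,p'-p)$.
The second term is at most $1/4$, and it vanishes unless $p$ is an interior point of $J_\omega$.
This happens for at most one $\omega$, so the loss is at most $\beta/4$.

For the converse, the pattern with cost $x_1$ and marginal $0$ has nonnegative loss, which settles the case $\beta=0$.
Let $\omega$ be an atom of mass $\beta>0$, and suppose that all losses of a scheme $g$ are at most $\gamma<\beta/4$.
The unary patterns give $\beta g_\omega(0)\le\gamma$ and $\beta(1-g_\omega(1))\le\gamma$, so $g_\omega(0)<1/2<g_\omega(1)$.
Hence for each $N$ there is a $p$ with $g_\omega(p)\le1/2\le g_\omega(p+1/N)$.
The monotone coupling of $p$ and $p+1/N$ has cost $1/N$, while the expected cost after rounding is at least $\beta/4$.
Thus $\gamma\ge\beta/4-1/N$ for all $N$, a contradiction.
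\end{proof}

\begin{proof}[Proof of Theorem~\ref{cut}]
A network defines an instance $I$ of $\Gcut$ whose variables are the vertices outside $S\cup T$.
Edges between two variables, edges from a source to a variable, and edges from a variable to a target give the three kinds of constraints, with the capacities as weights.
The remaining edges contribute the same amount to every cut.
As $W(I)\le\capp(G)$, the upper bound follows from Theorem~\ref{main}(i) and Lemma~\ref{cutvalue}.

Conversely, an instance with $n$ variables, unit weights and degrees at most $d$ arises from a network with $\capp(G)=W(I)$.
We give each unary constraint its own source or target, and merge parallel edges.
This network has at most $(d+1)n$ vertices, and it can be padded with isolated ones.
Its degrees and capacities are at most $d$.
An algorithm on the network can be simulated on $I$ with the same radius, by splitting the seed of each variable to supply the seeds of its terminals.
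The lower bound follows from Theorem~\ref{main}(ii) with a large $d$.
\end{proof}

The payoffs of $\Gcut$ are the clauses $x_1\vee\neg x_2$, $\neg x_1$ and $x_1$.
For this Max-CSP, threshold rounding gives $\alpha_\infty=1$, whereas $\alpha_1=3/4$.
Indeed, $\alpha_1\le1-\gamma_1=3/4$ by Lemma~\ref{cutvalue}, and $g(p)=p$ has ratio $3/4$ on clauses with at most two literals \cite{GoWi}.

\begin{proof}[Proof of Theorem~\ref{cover}]
For bounded degrees and any $\eps'>0$, a fractional vertex cover $z$ within a factor $1+\eps'$ of the minimum can be found by a local algorithm \cite{KMW}.
Use the global seed to choose $\theta$ uniformly from $\{1/(K+1),\dots,K/(K+1)\}$.
Select the left vertices with $z_v\ge\theta$ and the right vertices with $z_v\ge1-\theta$.
This is a vertex cover, and each $v$ is selected with probability at most $(1+1/K)z_v$.

For the lower bound, let $1\le\alpha<1+1/K$, and take $N$ with $\alpha(1+1/N)<1+1/K$.
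We use a template with $A=\{0,1\}$ and $B=\{0,1\}^2$, writing $y=(y^L,y^R)$ for the elements of $B$.
It has three pairs, with the following costs.
\begin{center}
\begin{tabular}{l|cc}
 & cost on $A$ & cost on $B$\\ \hline
left (unary) & $\alpha x/2$ & $y^L/2$\\
right (unary) & $\alpha(1-x)/2$ & $y^R/2$\\
edge (binary) & $0$ & $(1-y_1^L)(1-y_2^R)$
\end{tabular}
\end{center}
Let $\T$ consist of the unary patterns in $\T_N$, and those binary patterns in $\T_N$ that are supported on $x_1\ge x_2$.

We claim that $\gamma_K(\T)>0$.
Otherwise, by compactness, some scheme has no positive loss on $\T$.
Let $L_\omega(p)$ and $R_\omega(p)$ be the probabilities of $y^L=1$ and $y^R=1$ under $g_\omega(p)$.
Then for all multiples $p\le p'$ of $1/N$ in $[0,1]$,
\begin{equation*}
\E L_\omega(p)\le\alpha p,\qquad\E R_\omega(p)\le\alpha(1-p),\qquad\max\big(L_\omega(p'),R_\omega(p)\big)=1\ \text{ for all }\omega.
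\end{equation*}
Fix one value $\omega_0$ of the seed.
We have $L_{\omega_0}(0)=0$ and $R_{\omega_0}(1)=0$, and the latter implies $L_{\omega_0}(1)=1$.
So there are $p$ and $p'=p+1/N$ with $L_{\omega_0}(p)<1=L_{\omega_0}(p')$, and then $R_{\omega_0}(p)=1$.
The sum $L_\omega(p')+R_\omega(p)$ is thus $2$ for $\omega_0$, and at least $1$ for every other $\omega$.
Taking expectations gives $1+1/K\le\alpha(1+1/N)$, a contradiction.

For an instance $I$, define a 2-colored graph $G$ whose vertices are the left and right constraints.
A left constraint on $u$ is joined to a right constraint on $v$ if $(u,v)$ is the scope of an edge constraint.
If $I$ has $n$ variables and degrees at most $d$, then $G$ has at most $dn$ vertices and degrees at most $d^2$.
We pad it with isolated vertices as needed.

Given a vertex cover $C$ of $G$, let $y^L(v)=1$ if and only if all left constraints on $v$ are in $C$, and define $y^R(v)$ similarly.
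Then every edge constraint has cost $0$, and with unit weights the total cost of $y$ is at most $|C|/2$.
In this way, a vertex cover algorithm of radius $r$ gives an algorithm of radius at most $r+1$ for the template, again by splitting the seeds.

Choose $d$ with $\delta_d<\gamma_K(\T)$.
If $r$ is at most a sufficiently small multiple of $\log n$, then Proposition~\ref{lower} gives $I$ and $x$ such that the cost of $x$ is smaller than the expected cost of $y$.
Moreover, $x(u)\ge x(v)$ for every edge constraint with scope $(u,v)$.
So the left constraints with $x=1$ and the right constraints with $x=0$ form a vertex cover of $G$, and the cost of $x$ is $\alpha/2$ times its size.
Hence $\E|C|>\alpha\vc(G)$.
\end{proof}

\subsection{Proof of Theorem~\ref{trichotomy}}

In case (a), the value of a labeling with values in $D$ is a sum of terms that each depend on one variable, and every variable can maximize its own term.
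Then $\gamma_1\le0$ by Theorem~\ref{main}(ii), so the linear program is exact by Proposition~\ref{gap}.
Hence the three cases are disjoint.
Case (c) and the upper bound in case (b) follow from Proposition~\ref{gap}.
Theorem~\ref{main} converts bounds on $\gamma_K$ to bounds on $b(\eps)$.

It remains to prove $\gamma_K=\Omega(1/K)$ in case (b), where $|D|\ge2$ and $\gamma_\infty=0$.
We show that $\Gamma$ can simulate the minimum cut problem.
The use of cores and constants, and the geometric treatment of expressible unary functions, follow Thapper and \v{Z}ivn\'y \cite{ThZi}; we include the proofs.
A $D$-labeling is a labeling with values in $D$.

\begin{Lemma}\label{retract}
There is a random map $h\colon A\to D$ such that $\E\varphi\big(h(z_1),\dots,h(z_j)\big)\ge\varphi(z)$ for all $\varphi\in\Gamma$ and $z\in A^j$.
\end{Lemma}

\begin{proof}
A probability distribution on the pairs $(\varphi,z)$ can be viewed as an instance with variable set $A$.
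It has an optimal labeling $h\colon A\to D$, which is at least as good as the identity.
The lemma follows by the minimax theorem.
\end{proof}

\begin{Lemma}\label{rigid}
There is an instance $J$ with variable set $D$ whose only optimal $D$-labeling is the identity.
\end{Lemma}

\begin{proof}
By the minimality of $D$, for each $a\in D$ there is an instance all of whose optimal $D$-labelings use $a$.
Take the disjoint union of these instances and an optimal $D$-labeling of it, and identify the variables that have the same label.
We obtain an instance $J$ on $D$ whose set $P$ of optimal $D$-labelings contains the identity and consists of permutations.
Choose such a $J$ with $|P|$ minimal.
For $\sigma\in P$, the function $y\mapsto\val(J,y)+\val(J,y\circ\sigma)$ is the value of another such instance, whose set of optimal $D$-labelings is $\{y\in P\mid y\circ\sigma\in P\}$.
By minimality this set is $P$, so $P$ is a group.

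A uniform random element of $P$ gives a solution of the linear program with value $\opt(J)$, in which $p_v$ is uniform on the orbit of $v$.
Suppose that two variables lie in the same orbit.
Since $\gamma_\infty=0$, rounding this solution gives random labelings with expected value arbitrarily close to $\opt(J)$.
Given $\omega$, the labels of the two variables are independent and identically distributed, so they are equal with probability at least $1/|A|$.
Applying an independent map $h$ from Lemma~\ref{retract} to the labels preserves both properties.
But all non-injective $D$-labelings fall short of $\opt(J)$ by a fixed positive amount, a contradiction.
Hence $P$ is trivial.
\end{proof}

Call a function $f\colon D^j\to\R$ \textbf{expressible} if there is an instance with $j$ distinguished variables such that, up to an additive constant, $f(z)$ is the maximum value of a $D$-labeling that equals $z$ on these variables.
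Expressible functions are closed under sums, positive multiples, and maximization over an argument.
A copy of $J$ with large weights forces its variables to take the identity labeling.
Therefore every function obtained from a function of $\Gamma$ by fixing some arguments to elements of $D$ is expressible.

We call a pair $\{a,a'\}\subseteq D$ \textbf{adjustable} if for all $t\in\R$ and $L>0$ there is an expressible $u\colon D\to\R$ with $u(a')-u(a)=t$ and $u(b)\le\min\big(u(a),u(a')\big)-L$ for all other $b\in D$.

\begin{Lemma}\label{connected}
The adjustable pairs form a connected graph on $D$.
\end{Lemma}

\begin{proof}
Let $u_b(a)$ be the value in $J$ of the labeling obtained from the identity by giving the label $a$ to the variable $b$.
Then $u_b$ is expressible, and its unique maximum is at $b$.
Let $z_a=(u_b(a))_{b\in D}\in\R^D$.
The points $z_a$ are distinct vertices of their convex hull, so no three of them are collinear.

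For each $\zeta\in(0,\infty)^D$, the function $a\mapsto\zeta\cdot z_a$ is expressible.
Each $a$ is its unique maximizer for a nonempty open set of $\zeta$.
The $\zeta$ for which three labels tie lie in finitely many subspaces of codimension $2$.
Join any two of these open sets by a generic segment.
Along the segment the maximizer changes finitely many times, each time at a point $\zeta$ with exactly two maximizers $a,a'$.
Such a pair is adjustable, as shown by the vector $s\zeta+t(z_{a'}-z_a)/\|z_{a'}-z_a\|_2^2$ for large $s$.
\end{proof}

\begin{Lemma}\label{gadget}
There are distinct $a_0,a_1\in D$ with the following property.
For each cost function of $\Gcut$, some expressible function equals its negative on the labels $a_0,a_1$, read as $0,1$, and is at most $-1$ on all other tuples.
\end{Lemma}

\begin{proof}
Some function of $\Gamma$ is not a sum of functions of one argument on $D$.
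So by fixing all but two of its arguments, we get an expressible $f$ with
\begin{equation}\label{mixed}
f(a_0,b_0)-f(a_0,b_1)-f(a_1,b_0)+f(a_1,b_1)\ne0
\end{equation}
for some $a_0,a_1,b_0,b_1\in D$.
The left side is additive along paths from $a_0$ to $a_1$ and from $b_0$ to $b_1$.
By Lemma~\ref{connected}, we may therefore assume that both pairs are adjustable.
This already gives the two unary functions.

After exchanging $b_0$ and $b_1$ if necessary and scaling $f$, the left side of \eqref{mixed} is $1$.
The functions $-(1-s)t$ and $-s(1-t)$ on $\{0,1\}^2$ have the same mixed difference $1$.
By adding suitable unary functions of both arguments to $f$, we thus obtain expressible functions with
\begin{equation*}
f_1(a_s,b_t)=-(1-s)t,\qquad f_2(a_s,b_t)=-s(1-t),
\end{equation*}
which are at most $-1$ on all other pairs.
The function $(a,a')\mapsto\max_b\big(f_1(a,b)+f_2(a',b)\big)$ equals $-(1-s)s'$ at $(a_s,a_{s'})$, and it is at most $-1$ elsewhere.
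\end{proof}

We can now finish the proof of Theorem~\ref{trichotomy}.
Given an instance $I$ of $\Gcut$, replace each constraint $e$ by an instance expressing the corresponding function of Lemma~\ref{gadget}, with new auxiliary variables and with weights multiplied by $w_e$.
This gives an instance $I'$ of $\Gamma$ with $W(I')\le CW(I)$, where $C$ depends only on $\Gamma$.
From a $D$-labeling $y'$ of $I'$, we get a labeling $y$ of $I$ by reading $a_1$ as $1$ and every other label as $0$.
By Lemma~\ref{gadget}, and since $I'$ has an optimal $D$-labeling,
\begin{equation*}
\opt(I)-\val(I,y)\le\opt(I')-\val(I',y').
\end{equation*}

Run the algorithm of Theorem~\ref{main}(i) on $I'$ with a global seed of $K$ values.
Apply the same random map $h$ from Lemma~\ref{retract} to all the labels, and read off $y$.
The label of a variable depends on no private seed other than its own, so this is a local algorithm on $I$.
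Its error is at most $C(\gamma_K(\Gamma)+\eps)$.
Its global seed consists of the original seed and $h$, so it has an atom of mass at least $1/(K|D|^{|A|})$.
By Theorem~\ref{main}(ii) and Lemma~\ref{cutvalue}, letting $d\to\infty$ and $\eps\to0$,
\begin{equation*}
\gamma_K(\Gamma)\ge\frac{1}{4C|D|^{|A|}K}.
\end{equation*}
This completes the proof. \qed

\section{Unimodular random instances}

Local algorithms can also be run on unimodular random networks \cite{AlLy}, and the flow and cut algorithms of \cite{CsPo} were extended to that setting.
The Aldous--Lyons Conjecture is now known to be false \cite{BCLV, BCV}, so a guarantee on all finite instances need not carry over by taking limits.
We show that the thresholds are nevertheless the same.

A unimodular random instance is a random connected instance with unit weights, bounded degrees and a root variable $o$, which satisfies the Mass Transport Principle.
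We replace each sum $\sum_e f(e)$ by $\E\sum_{e\ni o}f(e)/|e|$, where $|e|$ is the arity of $e$.
This defines $W$, which we assume to be positive, and the value of any random labeling that is jointly unimodular with the instance.
The optimum is the supremum over such labelings with values in $A$, and the error is defined as before.

\begin{Proposition}\label{unimodular}
The algorithm of Theorem~\ref{main}(i) has error at most $\gamma_\pi+\eps$ on every unimodular random instance.
For each fixed unimodular random instance, there is a local algorithm without a global seed whose error on it is at most $\gamma_\infty+\eps$.
\end{Proposition}

\begin{proof}
Let $p^*$ consist of the point masses of any jointly unimodular labeling, and use the inner product $\langle p,p'\rangle=\E\big(\deg(o)\,p_o\cdot p'_o\big)$.
For a bounded invariant function $f(e,v)$, the Mass Transport Principle gives
\begin{equation*}
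\E\sum_{e\ni o}\frac1{|e|}\sum_{v\in e}f(e,v)=\E\sum_{e\ni o}f(e,o).
\end{equation*}
Applied to the terms of the supergradient inequality for $\hat\varphi_e$, this yields the first inequality in \eqref{supergradient}.
The other two follow from $\E\deg(o)\le kW$.
The computation in Lemma~\ref{descent} uses nothing else, and the rounding was analyzed for each constraint separately.
Taking the supremum over $p^*$ proves the first statement.
For the second, apply the first to the Lebesgue measure, and fix a value of $\omega$ for which the error is at most its average.
\end{proof}

Thus the difference between $\gamma_1$ and $\gamma_\infty$ cannot be seen on any single limit object.
It is the price of using one algorithm on all instances.

Several questions remain open.
For a fixed degree bound $d$, Theorem~\ref{main} determines the optimal error only up to $O(d^{-1/2})$.
Corollary~\ref{dichotomy} does not cover the threshold ratio itself.
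We treated hard constraints only in the examples, and we do not have a classification for them.
Finally, we do not know whether $\gamma_K=\Theta(1/K)$ always holds in case (b) of Theorem~\ref{trichotomy}, as it does for the minimum cut.

\begin{thebibliography}{99}

\bibitem{AlLy}
David Aldous and Russell Lyons.
\newblock Processes on unimodular random networks.
\newblock {\em Electronic Journal of Probability}, 12:1454--1508, 2007.

\bibitem{Balliu}
Alkida Balliu, Mohsen Ghaffari, Fabian Kuhn, Augusto Modanese, Dennis Olivetti, Mika\"el Rabie, Jukka Suomela, and Jara Uitto.
\newblock Shared randomness helps with local distributed problems.
\newblock In {\em Proceedings of ICALP}, 2025.

\bibitem{Boudier}
Thomas Boudier, Fabian Kuhn, Augusto Modanese, Ronja Stimpert, and Jukka Suomela.
\newblock Classification of local optimization problems in directed cycles.
\newblock arXiv:2602.13046, 2026.

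\bibitem{BCLV}
Lewis Bowen, Michael Chapman, Alexander Lubotzky, and Thomas Vidick.
\newblock The Aldous--Lyons Conjecture I: Subgroup tests.
\newblock Preprint, 2024.

\bibitem{BCV}
Lewis Bowen, Michael Chapman, and Thomas Vidick.
\newblock The Aldous--Lyons Conjecture II: Undecidability.
\newblock Preprint, 2024.

\bibitem{ChCh}
Yi-Jun Chang and Kushagra Chatterjee.
\newblock A few shared random bits suffice for constant-round almost stable matching.
\newblock arXiv:2608.24102, 2026.

\bibitem{Chase}
Zachary Chase, Bogdan Chornomaz, Shay Moran, and Amir Yehudayoff.
\newblock Local Borsuk--Ulam, stability, and replicability.
\newblock arXiv:2311.01599, 2023.

\bibitem{Csoka}
Endre Cs\'oka.
\newblock Variants of local algorithms on sparse graphs.
\newblock arXiv:1202.1565.

\bibitem{CsPo}
Endre Cs\'oka and Andr\'as Pongr\'acz.
\newblock Local algorithms for the maximum flow and minimum cut in bounded-degree networks.
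\newblock arXiv:1005.0513.

\bibitem{GoWi}
Michel~X. Goemans and David~P. Williamson.
\newblock New $3/4$-approximation algorithms for the maximum satisfiability problem.
\newblock {\em SIAM Journal on Discrete Mathematics}, 7(4):656--666, 1994.

\bibitem{GoSu}
Mika G\"o\"os and Jukka Suomela.
\newblock No sublogarithmic-time approximation scheme for bipartite vertex cover.
\newblock {\em Distributed Computing}, 27(6):435--443, 2014.

\bibitem{KMW}
Fabian Kuhn, Thomas Moscibroda, and Roger Wattenhofer.
\newblock The price of being near-sighted.
\newblock In {\em Proceedings of SODA}, pages 980--989, 2006.

\bibitem{Linial}
Nathan Linial.
\newblock Locality in distributed graph algorithms.
\newblock {\em SIAM Journal on Computing}, 21(1):193--201, 1992.

\bibitem{LiSa}
Nathan Linial and Michael Saks.
\newblock Low diameter graph decompositions.
\newblock {\em Combinatorica}, 13(4):441--454, 1993.

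\bibitem{MPX}
Gary~L. Miller, Richard Peng, and Shen~Chen Xu.
\newblock Parallel graph decompositions using random shifts.
\newblock In {\em Proceedings of SPAA}, pages 196--203, 2013.

\bibitem{NaSt}
Moni Naor and Larry Stockmeyer.
\newblock What can be computed locally?
\newblock {\em SIAM Journal on Computing}, 24(6):1259--1277, 1995.

\bibitem{Nash}
John Nash.
\newblock Non-cooperative games.
\newblock {\em Annals of Mathematics}, 54(2):286--295, 1951.

\bibitem{Rag}
Prasad Raghavendra.
\newblock Optimal algorithms and inapproximability results for every CSP?
\newblock In {\em Proceedings of STOC}, pages 245--254, 2008.

\bibitem{RaSt}
Prasad Raghavendra and David Steurer.
\newblock How to round any CSP.
\newblock In {\em Proceedings of FOCS}, pages 586--594, 2009.

\bibitem{Suomela}
Jukka Suomela.
\newblock Survey of local algorithms.
\newblock {\em ACM Computing Surveys}, 45(2):1--40, 2013.

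\bibitem{ThZi}
Johan Thapper and Stanislav \v{Z}ivn\'y.
\newblock The complexity of finite-valued CSPs.
\newblock {\em Journal of the ACM}, 63(4), 2016. arXiv:1210.2987.

\bibitem{Trevisan}
Luca Trevisan.
\newblock Parallel approximation algorithms by positive linear programming.
\newblock {\em Algorithmica}, 21(1):72--88, 1998.

\bibitem{Yoshida}
Yuichi Yoshida.
\newblock Optimal constant-time approximation algorithms and (unconditional) inapproximability results for every bounded-degree CSP.
\newblock In {\em Proceedings of STOC}, pages 665--674, 2011. arXiv:1006.3368.

\end{thebibliography}

\end{document}
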